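\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\bdd}{\mathrm{bdd}}
\newcommand{\cb}{\mathrm{Cb}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\stab}{\mathrm{stab}}
\newcommand{\lev}{\ell_1^\Sigma}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Rigidity, domination and the Socle Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Palac\'\i n and Wagner's {\em Socle Lemma} for rigid hyperdefinable groups in simple theories. One generic factorization replaces both inductions along a normal series.
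\end{abstract}
\maketitle

\section{Introduction}

Hrushovski's {\em Socle Lemma} (\cite[Proposition 4.3]{ML} and \cite[Proposition 3.6.2]{MM}) implies that in a rigid abelian group of finite rank, a type with finite stabilizer is almost internal to the types of rank one. Instead of rigidity one can assume the canonical base property \cite{PZ,KP,Ch}, although that property may fail \cite{HPP}. Later accounts of the lemma for stable groups of finite rank can be found in \cite{BBP} and \cite{CH}.

Palac\'\i n and Wagner removed the assumptions of commutativity and finite rank \cite[Theorem 4.3]{PW}. Let $G$ be a rigid hyperdefinable group in a simple theory, analysable in an invariant family $\Sigma$. Let $g\in G$, and let $B$ be the almost $\Sigma$-internal part of $\bdd(A,g)$ over a set $A$. Their theorem says that the coset $\stab(g/B)\,g$ is hyperdefinable over $B$. The proof decomposes $G$ into a transfinite normal series with almost internal factors. A first induction along the series compares the stabilizers of the images of $g$ in the various quotients \cite[Proposition 3.13]{PW}. A second one uses locally connected components and an isogeny to carry the conclusion from each quotient to the next.

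We prove the same theorem without decomposing $G$. We write $g=kx$, where $k$ is generic in the smallest $\bdd(\emptyset)$-hyperdefinable subgroup having a coset which contains $\tp(g/B)$. It is enough to show that $k$ and $x$ are independent over $B$. Rigidity, applied to one stabilizer, gives $\bdd(B,k)\cap\bdd(B,x)=B$. The almost internal part of $\bdd(B,x)$ lies in this intersection, so it is independent of $k$, and the independence of $k$ and $x$ follows by domination. No normal series, quotient group, connected component or isogeny is needed. The only induction left is a three-line one, in Lemma \ref{level}, which involves no group.

Several ingredients are known. Translating a type by a generic element is the method of Hrushovski and Pillay for one-based groups \cite{HP}, also used in \cite{PZ,KP,Ch}. Lemma \ref{level} is due to Palac\'\i n and Wagner \cite[Corollary 2.4 and Theorem 3.6(1)]{AT}, after Buechler \cite[Proposition 3.1]{Bu}; we include a full proof. Domination over an intersection of closures is used for rigid Galois groups of stable theories in \cite[Theorem 2.5]{PP}, which builds on \cite{HPP}. Finally, Proposition \ref{factor}(2) should be compared with Loesch's study of generic translates of coset-free types in finite rank \cite[Lemma 2.9]{Lo}. Our contribution is Proposition \ref{factor} and the deduction of the theorem from it.

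We work with hyperimaginaries in a monster model of a simple theory, and use the forking calculus of \cite{Wa} freely. Boundedly closed sets are treated as small tuples, and types over them are Lascar strong types. Unions and tuples are written with commas, so that juxtaposition always denotes a product in a group.

\section{Internality and the first level}

Fix an $\emptyset$-invariant family $\Sigma$ of partial types.

\begin{definition}
A tuple $a$ is {\em $\Sigma$-internal} over $A$ if $a\in\dcl(C,\bar c)$ for some $C\supseteq A$ with $C\ind_Aa$ and some tuple $\bar c$ of realizations of members of $\Sigma$ over $C$. With $\bdd$ in place of $\dcl$, it is {\em almost $\Sigma$-internal} over $A$.

It is {\em $\Sigma$-analysable} over $A$ if $a\in\bdd(A,a_{<\alpha})$ for some sequence $(a_i:i<\alpha)$ in $\dcl(A,a)$ in which every $a_i$ is $\Sigma$-internal over $A,a_{<i}$.

The {\em first level} $\lev(a/A)$ consists of those elements of $\bdd(A,a)$ which are almost $\Sigma$-internal over $A$.
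\end{definition}

We shall use the elementary closure properties of these notions \cite[Section 3.4]{Wa}. All three properties persist when $A$ is enlarged. If $a$ is almost $\Sigma$-internal over $A'\supseteq A$ and $a\ind_AA'$, then it is so over $A$. Anything bounded over $A$ and a set of almost $\Sigma$-internal elements over $A$ is again almost $\Sigma$-internal over $A$. In particular $\lev(a/A)$ is boundedly closed, contains $A$, and is itself almost $\Sigma$-internal over $A$.

\begin{fact}\label{cb}\cite[Section 3.3]{Wa}
The canonical base $e=\cb(a/A)$ lies in $\bdd(A)$ and satisfies $a\ind_e\bdd(A)$. It is bounded over any infinite Morley sequence in $\tp(a/\bdd(A))$.
\end{fact}

\begin{lemma}\label{level}
Let $B=\lev(a/A)$.
\begin{enumerate}
\item If $b\ind_Aa$ and $c$ is almost $\Sigma$-internal over $A,b$, then $b,c\ind_Ba$.
\item If $b$ is $\Sigma$-analysable over $A$ and $b\ind_AB$, then $b\ind_Aa$.
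\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $e=\cb(b,c/A,a)$, and take a Morley sequence $(b_n,c_n:n<\omega)$ in $\tp(b,c/\bdd(A,a))$. The $b_n$ are independent over $A,a$, and each is independent of $a$ over $A$. Hence $\bar b\ind_Aa$, and so $\bar b\ind_Ae$. Every $c_n$ is almost $\Sigma$-internal over $A,\bar b$, and $e\in\bdd(\bar b,\bar c)$. So $e$ is almost $\Sigma$-internal over $A,\bar b$, and therefore over $A$. Thus $e\in B\subseteq\bdd(A,a)$, which gives $b,c\ind_Ba$.

(2) Let $(b_i:i<\alpha)$ be an analysis of $b$ over $A$. If $b_{<i}\ind_Aa$, then $b_{\le i}\ind_Ba$ by (1). As $b_{\le i}\ind_AB$, we get $b_{\le i}\ind_Aa$. By induction and finite character $b_{<\alpha}\ind_Aa$, whence $b\ind_Aa$.
\end{proof}

\section{Stabilizers and generic factorizations}

Let $K$ be a group hyperdefinable over $A$, and let $C\supseteq A$. An element $k\in K$ is {\em generic} over $C$ if $tk\ind_AC,t$ for every $t\in K$ with $t\ind_Ck$.

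\begin{fact}\label{generic}\cite[Section 4.3]{Wa}
Generic elements over $C$ exist, and they are independent of $C$ over $A$. Moreover:
\begin{enumerate}
\item For $C'\supseteq C$, an element $k$ is generic over $C'$ if and only if it is generic over $C$ and $k\ind_CC'$.
\item If $k$ is generic over $C$ and $t\in K\cap\dcl(C)$, then $k^{-1}$, $tk$ and $kt$ are generic over $C$.
\item If $L\le K$ is $C$-hyperdefinable of bounded index, then the generic elements of $L$ over $C$ are generic in $K$ over $C$.
\end{enumerate}
\end{fact}

Now fix an $\emptyset$-hyperdefinable group $G$. For $a\in G$ and boundedly closed $C$, let $S(a/C)$ be the set of all $s\in G$ such that
$$z\ind_Cs\quad\text{and}\quad sz\equiv_Cz\equiv_Ca\quad\text{for some }z.$$
The {\em stabilizer} is $\stab(a/C)=S(a/C)\cdot S(a/C)$. For an arbitrary set $A$ we put $\stab(a/A)=\stab(a/\bdd(A))$.

\begin{fact}\label{stab}\cite[Lemma 4.5.2 and Corollary 4.5.3]{Wa}
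The set $\stab(a/C)$ is a $C$-hyperdefinable subgroup of $G$ containing $S(a/C)$. Its generic elements over $C$ belong to $S(a/C)$.
\end{fact}

For a $C$-hyperdefinable subgroup $H$, we write $[Ha]$ for the class of $a$ modulo the relation $yz^{-1}\in H$. Over $C$ we may regard it as a hyperimaginary \cite[Remark 3.1.5]{Wa}. If $[Ha]\in C$, then $Ha$ contains all realizations of $\tp(a/C)$. It then equals $\{y:\exists z\,(z\equiv_Ca\land yz^{-1}\in H)\}$, and so is $C$-hyperdefinable.

\begin{definition}
The group $G$ is {\em rigid} if for each hyperdefinable $L\le G$ there is a $\bdd(\emptyset)$-hyperdefinable $H\le G$ {\em commensurable} with $L$, that is, such that $H\cap L$ has bounded index in both $H$ and $L$.
\end{definition}

The next proposition contains all the group theory we need. It does not involve $\Sigma$.

\begin{proposition}\label{factor}
Let $G$ be rigid, $g\in G$, and $B$ boundedly closed. There are $k,x\in G$ with $g=kx$ such that:
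\begin{enumerate}
\item $k\ind B,g$.
\item $\bdd(B,k)\cap\bdd(B,x)=B$.
\item If $k\ind_Bx$, then there is $g'\equiv_Bg$ with $g'\ind_Bg$ and $g'g^{-1}\ind B,g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the $\bdd(\emptyset)$-hyperdefinable subgroups $H\le G$ such that $Hg$ contains all realizations of $\tp(g/B)$. There are boundedly many, so their intersection $K$ is the smallest of them.

Choose $y\equiv_Bg$ with $y\ind_Bg$, and then $u$ generic in $K$ over $B,g,y$. Put
$$x=uy\quad\text{and}\quad k=gx^{-1}=(gy^{-1})u^{-1}.$$
As $gy^{-1}\in K$, the element $k$ is generic in $K$ over $B,g$. This gives (1). Also $g\ind_Bu,y$, so $g\ind_Bx$.

Next choose $g'\equiv_{\bdd(B,x)}g$ with $g'\ind_{B,x}g$, and put
$$h=g'g^{-1}\quad\text{and}\quad k'=g'x^{-1}=hk.$$
Then $k'\equiv_{\bdd(B,x)}k$ and $k'\ind_{B,x}k$. Since $g'\ind_Bx$, transitivity yields $g'\ind_Bg,x$. As $k\in\dcl(g,x)$ and $k\ind_Bg$, we obtain
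\begin{equation}\tag{$*$}
g'\ind_Bg,k\quad\text{and}\quad g,g'\ind_Bk.
\end{equation}

(2) Put $D=\bdd(B,k)\cap\bdd(B,x)$ and $L=\stab(k/D)$. Note that $L\le K$, because all realizations of $\tp(k/D)$ lie in $K$. From $D\subseteq\bdd(B,x)$ we get $hk\equiv_Dk$. From $D\subseteq\bdd(B,k)$ and $(*)$ we get $h\ind_Dk$. Thus $h\in L$.

By rigidity, $L$ is commensurable with a $\bdd(\emptyset)$-hyperdefinable subgroup $H$. Only boundedly many right cosets of $H$ meet $L$, so $[Hh]\in\bdd(D)=D$. Since $Hg'=(Hh)g$, it follows that
$$[Hg']\in\dcl(D,g)\cap\dcl(B,g').$$
But $g'\ind_BD,g$ by $(*)$, so $[Hg']\in B$. Hence $Hg'$ contains all realizations of $\tp(g/B)$, and in particular equals $Hg$. By minimality $K\le H$, so $L$ has bounded index in $K$.

Let $s$ be generic in $L$ over $D$, and hence in $K$. By Fact \ref{stab} there is $z\ind_Ds$ with $sz\equiv_Dz\equiv_Dk$. Then $s$, and with it $sz$, is generic in $K$ over $D,z$. So $k$ is generic over $D$, whence $k\ind_BD$. As $D\subseteq\bdd(B,k)$, this means $D=B$.

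(3) Suppose $k\ind_Bx$. Then $k'\ind_Bx$, and so $k'\ind_Bx,k$ by transitivity. Therefore $k'$ is generic in $K$ over $B,x,k$, and so is $h=k'k^{-1}$. Since $g=kx$, we conclude that $h\ind B,g$. Finally, $g'\ind_Bg$ by $(*)$.
\end{proof}

\section{The Socle Lemma}

The group $G$ is called {\em $\Sigma$-analysable} if all its elements are $\Sigma$-analysable over $\emptyset$. The first assertion below is \cite[Theorem 4.3]{PW}.

\begin{theorem}\label{main}
Let $G$ be a rigid, $\Sigma$-analysable, $\emptyset$-hyperdefinable group in a simple theory. For any $g\in G$ and any set $A$, the coset $\stab(g/B)\,g$ is hyperdefinable over $B=\lev(g/A)$. Moreover, there is $g'\equiv_Bg$ with $g'\ind_Bg$ and $g'g^{-1}\ind B,g$.
\end{theorem}

\begin{proof}
Write $g=kx$ as in Proposition \ref{factor}, and put $C=\lev(B,x/A)$. We have $k\ind_Ag$, and $C$ is almost $\Sigma$-internal over $A$. So Lemma \ref{level}(1) gives $k,C\ind_Bg$. As $C\subseteq\bdd(B,x)\subseteq\bdd(B,k,g)$, this forces $C\subseteq\bdd(B,k)$. Hence
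$$C\subseteq\bdd(B,k)\cap\bdd(B,x)=B,$$
and in particular $k\ind_AC$. Now $k$ is $\Sigma$-analysable over $A$, so $k\ind_AB,x$ by Lemma \ref{level}(2). Thus $k\ind_Bx$, and Proposition \ref{factor}(3) provides $g'$.

Put $S=\stab(g/B)$. Then $g'g^{-1}\in S$, with $g$ as witness. Therefore
$$[Sg]=[Sg']\in\dcl(B,g)\cap\dcl(B,g')=B,$$
and $Sg$ is $B$-hyperdefinable.
\end{proof}

\begin{remark}
We also see that $\tp(g/B)$ is generic in $Sg$. Indeed $S\le K$, since all realizations of $\tp(g/B)$ lie in $Kg$. The element $h=g'g^{-1}$ of $S$ is generic in $K$ over $B,g$, and hence in $S$ by the definition of genericity. So $g'=hg$ is generic in $Sg$.
\end{remark}

The Socle Lemma in the form of \cite[Corollary 4.5]{PW} follows at once.

\begin{corollary}
With $G$ as in Theorem \ref{main}, if $\stab(g/A)$ is bounded, then $g$ is almost $\Sigma$-internal over $A$.
\end{corollary}

\begin{proof}
Take $B$ and $g'$ as in the theorem, and put $h=g'g^{-1}$. Then $h\ind_Ag$ and $hg\equiv_{\bdd(A)}g$. So $h$ lies in the bounded group $\stab(g/A)$, whence $h\in\bdd(A)\subseteq B$. Thus $g'\in\dcl(B,g)$. As $g'\ind_Bg$ we get $g'\in B$, and so $g=g'\in B$.
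\end{proof}

\section{Final remarks}

Each hypothesis of Theorem \ref{main} was used once: rigidity for the subgroup $L$ of $K$, and analysability for the generic element $k$ of $K$. So it suffices that $K$ be rigid and $\Sigma$-analysable over $\bdd(\emptyset)$. The variants in \cite[Remarks 4.6 and 4.7]{PW} weaken rigidity in a different way, in terms of a chosen normal series, and are not treated here.

The theorem also holds, with the same proof, for every boundedly closed $B$ with $\lev(g/A)\subseteq B\subseteq\bdd(A,g)$. Indeed, Proposition \ref{factor} applies to any boundedly closed set. Lemma \ref{level}(1) makes $k,C$ independent of $g$ over $\lev(g/A)$, and hence over $B$; the rest is unchanged. In particular the conclusion holds over all the higher levels of $g$ defined in \cite{AT}.

\end{document}
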